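\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\sw{\preceq}
\newcommand\up[1]{\langle #1\rangle}
\newcommand\Lh{\mathcal{L}_{1/2}}
\newcommand\Lo{\mathcal{L}_{1}}
\newcommand\co{\mathrm{co}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\seq{\subseteq}
\newcommand\Pat[1]{\mathrm{P}_{#1}}

\title{Short Proofs for the Boolean Hierarchy over Level $1/2$\\
of the Straubing-Th\'erien Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class $\Lh$ consists of the finite unions of languages
$A^*a_1A^*\cdots A^*a_nA^*$, and $\Lo$ is its boolean closure.
Schmitz and Wagner proved that a regular language lies in the $k$-th class of
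the boolean hierarchy over $\Lh$ exactly if it has no alternating chain of
subwords of length $k$. They also characterized $\Lo$ by forbidden patterns in
finite automata. We give short, self-contained proofs of both theorems.
The chain criterion is obtained by a one-step induction which needs no normal
form, no product automaton and no well-quasi-ordering.
For the pattern theorem we color pairs of letter insertions with states, and
observe that a monochromatic triangle is a forbidden pattern.
The difficult direction of Simon's theorem follows in a few more lines.

\medskip\noindent{\bf Classification:}
regular languages, boolean hierarchy, piecewise testability, forbidden patterns
\end{abstract}

\section{Introduction}

This paper is about the lowest levels of the Straubing-Th\'erien hierarchy of
starfree languages. A language of level $1/2$ is described by finitely many
words, at least one of which has to occur as a scattered subword. Boolean
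combinations of such languages are called piecewise testable and make up the
class $\Lo$. Between the two levels lie the classes $\Lh(k)$, whose members
are the symmetric differences of $k$ languages of level $1/2$.

J.~Stern \cite{Ste85} described $\Lo$ by means of chains of words that
increase in the subword order and alternate between a language $L$ and its
complement. Write $m^+(L)$ for the supremum of the numbers of alternations in
such chains starting in $L$. The main theorem of H.~Schmitz and K.~W.~Wagner
\cite[Theorem~4.2]{SW98} states that
\[
 L\in\Lh(k)\quad\Longleftrightarrow\quad L\text{ is regular and }m^+(L)<k .
\]
It implies that the hierarchy is strict and that each of its classes is
decidable. Related criteria for other hierarchies can be found in \cite{GSS08}.

Our first aim is a shorter proof of this criterion. The proofs known to us
\cite{SW98,CPP18} construct a decreasing sequence of languages and verify that
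$L$ is its alternating sum; see also \cite{BGKS18}. We instead apply induction
to $L$ itself: if $\up{L}$ is the upward closure of $L$, then
$L=\up{L}\sd(\up{L}\setminus L)$, and the second term has shorter chains than
$L$ (Theorem~\ref{criterion}). Taking such residues is an idea of F.~Hausdorff
\cite{Hau14}. What we contribute here is only the economy of the argument.

The larger saving concerns the second theorem of Schmitz and Wagner
\cite[Theorem~5.1]{SW98}, which has by far the longest proof in their paper.
It characterizes $\Lo$ by forbidden patterns, and it contains the difficult
direction of I.~Simon's theorem \cite{Sim75}, that finite $\mathcal J$-trivial
monoids recognize only piecewise testable languages. Simon's theorem has been
reproved many times \cite{ST88,Alm91,Hig97,Kli11,KP13,Boj20}, and we use none
of these proofs. We take from \cite{SW98} the idea of marking the positions at
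which the insertion of a letter changes membership. We then color each
\emph{pair} of such insertions with the state which the later word reaches at
the position of the earlier insertion. Any monochromatic triangle exhibits the
pattern (Lemma~\ref{triangle}). To our knowledge this argument is new.

As to methods, both theorems are proved from the definitions, using only the
pigeonhole principle and the elementary closure properties of regular
languages. The last section compares our proofs with the earlier ones.

\section{Preliminaries}

Fix a nonempty finite alphabet $A$. We write $\epsilon$ for the empty word,
$w^R$ and $L^R$ for reversal, $\overline L$ for $A^*\setminus L$, and $\sd$
for symmetric difference. We write $w\sw v$ if $w$ is a \emph{subword} of $v$,
i.e.\ if $w$ results from $v$ by deleting letters. Let
\[
 \up{L}=\{\,v\in A^*\mid w\sw v\text{ for some }w\in L\,\}
 \qquad\text{and}\qquad \up{w}=\up{\{w\}} .
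\]
The class $\Lh$ consists of the finite, possibly empty, unions of languages
$\up{w}$. Its members are regular and upward closed with respect to $\sw$.
Its boolean closure is $\Lo$. For $k\ge0$ put
\[
 \Lh(k)=\{\,K_1\sd\cdots\sd K_k\mid K_1,\dots,K_k\in\Lh\,\},\qquad
 \co\Lh(k)=\{\,\overline L\mid L\in\Lh(k)\,\},
\]
so that $\Lh(0)=\{\emptyset\}$.

A dfa is a complete deterministic finite automaton. A dfa $F$ has $|F|$ states
and accepts the language $L(F)$. Its initial state is $s_0$, and $s\cdot w$ is
the state reached from $s$ by reading $w$. A word $v$ \emph{loops at} $s$ if
$s\cdot v=s$. A language \emph{separates} two words if it contains exactly one
of them.

The following standard fact is the only place where the proof of the criterion
looks at an automaton.

\begin{lemma}\label{closure}
If $L$ is regular, then $\up{L}\in\Lh$.
\end{lemma}

\begin{proof}
Let $L=L(F)$. On a word of $L$ of length at least $|F|$ some state is visited
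twice, and deleting the factor read in between leaves a shorter subword in
$L$. Hence $\up{L}$ is the union of the $\up{w}$ with $w\in L$ and $|w|<|F|$.
\end{proof}

\section{Alternating Chains and Residues}

We recall the measure used in \cite{Ste85,SW98}.

\begin{defi}
An \emph{$L$-chain of length $m\ge0$} is a sequence
$w_0\sw w_1\sw\dots\sw w_m$ such that $w_i\in L$ exactly for the even $i$.
Let $m^+(L)$ be the supremum of the lengths of $L$-chains, with
$m^+(\emptyset)=-1$, and let $m^-(L)=m^+(\overline L)$.
\end{defi}

We need two observations. The first says that each alternation uses up one
upward closed set.

\begin{lemma}\label{count}
Let $L$ be a boolean combination of $K_1,\dots,K_k\in\Lh$. Then
$m^+(L)\le k$. If moreover $L\seq K_1\cup\dots\cup K_k$, then $m^+(L)<k$.
\end{lemma}

\begin{proof}
The set $I(w)=\{\,i\mid w\in K_i\,\}$ increases with $w$ and determines whether
$w\in L$. So every $L$-chain satisfies
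$I(w_0)\subsetneq\dots\subsetneq I(w_m)\seq\{1,\dots,k\}$.
Under the additional assumption $I(w_0)$ is not empty.
\end{proof}

The second says that one upward closed set suffices to remove an alternation.
Call $L'=\up{L}\setminus L$ the \emph{residue} of $L$.

\begin{lemma}\label{residue}
If there is an $L'$-chain of length $m$, then there is an $L$-chain of length
$m+1$.
\end{lemma}

\begin{proof}
Let $w_0\sw\dots\sw w_m$ be an $L'$-chain. As $w_0\in\up{L}$, there is a
$w\in L$ with $w\sw w_0$. All $w_i$ lie in $\up{L}$, and within $\up{L}$ the
sets $L$ and $L'$ are complementary. So $w,w_0,\dots,w_m$ is an $L$-chain.
\end{proof}

\section{The Chain Criterion for $\Lh(k)$}

The main theorem of \cite{SW98} now follows at once.

\begin{thm}[\cite{SW98}]\label{criterion}
For all $L\seq A^*$ and $k\ge0$ the following hold.
\begin{enumerate}
\item $L\in\Lh(k)$ exactly if $L$ is regular and $m^+(L)<k$.
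\item $L\in\co\Lh(k)$ exactly if $L$ is regular and $m^-(L)<k$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement 2 is statement 1 for $\overline L$. A language
$L=K_1\sd\cdots\sd K_k$ with $K_i\in\Lh$ is regular and contained in the union
of the $K_i$, so $m^+(L)<k$ by Lemma~\ref{count}.

Conversely, let $L$ be regular with $m^+(L)<k$. We use induction on $k$. If
$k=0$, then $L=\emptyset$. If $k\ge1$, then $\up{L}\in\Lh$ by
Lemma~\ref{closure}. So $L'$ is regular, and $m^+(L')<k-1$ by
Lemma~\ref{residue}. Hence $L'\in\Lh(k-1)$ and $L=\up{L}\sd L'\in\Lh(k)$.
\end{proof}

The sets $\up{L}\supseteq\up{L'}\supseteq\up{L''}\supseteq\cdots$ produced by
the induction are nested. Thus the usual normal form for $\Lh(k)$ is a
by-product of the proof. Together with Lemma~\ref{count} we also obtain
Stern's description of $\Lo$.

\begin{coro}[\cite{Ste85}]\label{stern}
A regular language $L$ is in $\Lo$ exactly if $m^+(L)<\infty$.
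\end{coro}

For completeness we derive the two applications given in \cite{SW98}. The
algorithm is the one from that paper.

\begin{coro}[\cite{SW98}]
For each $k\ge1$ we have $\Lh(k)\subsetneq\Lh(k+1)$. For fixed $k$, it can be
decided in $\mathrm{NL}$ whether a given dfa accepts a language in $\Lh(k)$,
and likewise for $\co\Lh(k)$.
\end{coro}

\begin{proof}
The inclusion holds as $\emptyset\in\Lh$. It is strict because, for $a\in A$,
the language $\up{a}\sd\up{a^2}\sd\cdots\sd\up{a^{k+1}}$ has the chain
$a,a^2,\dots,a^{k+1}$ of length $k$.

The sequences $w_0\sw\dots\sw w_k$ are precisely those obtained from $k+1$
empty words by repeatedly choosing a letter and an index $j$, and appending
the letter to $w_j,\dots,w_k$. So a chain of length $k$ can be guessed while
storing only the $k+1$ states $s_0\cdot w_i$. Non-membership is therefore in
$\mathrm{NL}$, which is closed under complement \cite{Imm88,Sze88}.
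\end{proof}

\section{Forbidden Patterns for $\Lo$}

We state the three patterns of \cite{SW98} without naming their intermediate
states.

\begin{defi}
A dfa $F$ \emph{has the pattern} $\Pat1$, $\Pat2$ or $\Pat3$ if there are a
letter $a$ and words $u,v,x,y,z,z'$ with the respective property below.
\begin{enumerate}
\item[$\Pat1$:] $ya\sw v$, the word $v$ loops at $s_0\cdot x$, and $L(F)$
 separates $xyz$ and $xyaz$.
\item[$\Pat2$:] $az\sw u$, the word $u$ loops at $s_0\cdot xz$ and at
 $s_0\cdot xaz$, and $L(F)$ separates $xzz'$ and $xazz'$.
\item[$\Pat3$:] $ya\sw v$ or $az\sw u$, the word $v$ loops at $s_0\cdot x$,
 the word $u$ loops at $s_0\cdot xyz$ and at $s_0\cdot xyaz$, and $L(F)$
 separates $xyzz'$ and $xyazz'$.
\end{enumerate}
\end{defi}

Note that $\Pat1$ is the case $u=z'=\epsilon$ of $\Pat3$, and $\Pat2$ is the
case $v=y=\epsilon$.

\begin{thm}[\cite{SW98}]\label{pattern}
Let $F$ and $\hat F$ be dfas accepting $L$ and $L^R$, respectively. These
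statements are equivalent:
\begin{enumerate}
\item[(1)] $L\in\Lo$.
\item[(2)] Both $F$ and $\hat F$ avoid $\Pat1$.
\item[(3)] Both $F$ and $\hat F$ avoid $\Pat2$.
\item[(4)] $F$ avoids $\Pat3$.
\end{enumerate}
\end{thm}

The substance of the theorem is $(2)\Rightarrow(1)$. For this we need Ramsey's
theorem for triangles (cf.\ \cite{GG55}), whose proof we recall.

\begin{lemma}\label{ramsey}
If the edges of a complete graph on $3\cdot r!$ vertices are colored with
$r\ge1$ colors, then some triangle is monochromatic.
\end{lemma}

\begin{proof}
This is clear for $r=1$. For $r\ge2$ fix a vertex. Since
$3\cdot r!-1>r\,(3\cdot(r-1)!-1)$, it is joined to $3\cdot(r-1)!$ vertices in
one color. Either this color occurs on an edge between two of them, which
gives a triangle, or induction applies to them.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{triangle}
Let $F$ and $\hat F$ be dfas accepting $L$ and $L^R$. If
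$m^+(L)\ge 3\cdot(|F|+|\hat F|)!$, then $F$ or $\hat F$ has the pattern
$\Pat1$.
\end{lemma}

\begin{proof}
Take an $L$-chain $w_0\sw\dots\sw w_m$ with $m=3\cdot(|F|+|\hat F|)!$, and let
$n=|w_m|$. Fix an embedding of each word into the next. Then the words become
an increasing sequence of sets of positions of $w_m$.

For $1\le j\le m$, pass from $w_{j-1}$ to $w_j$ by inserting one position at a
time. Some insertion changes membership in $L$. Let $p_j$ be the position
inserted in such a step, and $t_j$ the word obtained by it. The $p_j$ are
distinct, and
\begin{enumerate}
\item[(a)] deleting $p_j$ from $t_j$ changes membership in $L$,
\item[(b)] for $j<l$, every position of $t_j$ is a position of $t_l$.
\end{enumerate}
For an interval $I\seq[1,n]$, let $t_jI$ be the factor of $t_j$ formed by its
positions in $I$.

We use the states of $F$ and $\hat F$ as colors, taking the two state sets to
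be disjoint. For $1\le i<j\le m$, give the edge $\{i,j\}$ the color
\[
\begin{array}{lll}
 s_0\cdot t_j[1,p_i] &\text{(a state of $F$)} &\text{if }p_i<p_j,\\[2pt]
 \hat s_0\cdot (t_j[p_i,n])^R &\text{(a state of $\hat F$)} &\text{if }p_i>p_j.
\end{array}
\]
By Lemma~\ref{ramsey} there is a triangle $i<j<l$ with a single color $s$.
Reversing all words and exchanging $F$ with $\hat F$ swaps the two cases, so
we may assume that $s$ is a state of $F$. Then $p_i<p_j<p_l$, and the edges
$\{i,j\}$, $\{i,l\}$, $\{j,l\}$ give
\[
 s\;=\;s_0\cdot t_j[1,p_i]\;=\;s_0\cdot t_l[1,p_i]\;=\;s_0\cdot t_l[1,p_j].
\]
Let $a$ be the letter at position $p_j$, and put
\[
 x=t_j[1,p_i],\qquad y=t_j(p_i,p_j),\qquad z=t_j(p_j,n],\qquad v=t_l(p_i,p_j].
\]
The equations above say that $s_0\cdot x=s$ and that $v$ loops at $s$.
By (b) we have $ya=t_j(p_i,p_j]\sw v$. By (a), $L$ separates $xyz$ and
$xyaz=t_j$. This is $\Pat1$.
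\end{proof}

The other implications rest on two direct verifications, which are essentially
those of \cite{SW98}.

\begin{lemma}\label{easy}
Let $F$ and $\hat F$ be dfas accepting $L$ and $L^R$.
\begin{enumerate}
\item If $F$ has $\Pat3$, then $m^+(L)=\infty$.
\item If $F$ has $\Pat1$, then $\hat F$ has $\Pat2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $b_n=xv^nyzu^nz'$ and $c_n=xv^nyazu^nz'$. Each of the conditions
$ya\sw v$ and $az\sw u$ gives $b_n\sw c_n\sw b_{n+1}$. Because of the loops,
all $b_n$ lead to the same state, and so do all $c_n$. As $L$ separates $b_0$
and $c_0$, the sequence $b_0,c_0,b_1,c_1,\dots$ alternates forever.

2. Let $a,v,x,y,z$ witness $\Pat1$. Choose $e\ge1$ such that $g=(v^R)^e$
satisfies $q\cdot gg=q\cdot g$ for all states $q$ of $\hat F$; for instance
$e=|\hat F|!$. Put
\[
 \bar x=z^R,\qquad \bar z=y^Rg,\qquad \bar u=gg,\qquad \bar z'=x^R .
\]
Then $a\bar z=(ya)^Rg\sw\bar u$. Since $\bar z$ ends in $g$, the word $\bar u$
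loops at $\hat s_0\cdot\bar x\bar z$ and at $\hat s_0\cdot\bar xa\bar z$.
Finally, $\bar x\bar z\bar z'$ and $\bar xa\bar z\bar z'$ are the reverses of
$xv^eyz$ and $xv^eyaz$, which $L$ separates because $v$ loops at $s_0\cdot x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pattern}]
$(1)\Rightarrow(3),(4)$: With $L$, also $L^R$ is in $\Lo$. By
Corollary~\ref{stern} and Lemma~\ref{easy}.1, both automata avoid $\Pat3$, and
hence $\Pat2$.

$(3)\Rightarrow(2)$ and $(4)\Rightarrow(2)$: Suppose one of the automata has
$\Pat1$. By Lemma~\ref{easy}.2 the other has $\Pat2$. Then both have $\Pat3$,
so (3) and (4) fail.

$(2)\Rightarrow(1)$: By Lemma~\ref{triangle}, $m^+(L)$ is finite. Apply
Corollary~\ref{stern}.
\end{proof}

\section{Consequences and Comparison}

Lemma~\ref{triangle} works with a single finite chain, so it gives an explicit
dichotomy which does not involve the alphabet. We have not tried to optimize
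it. Bounds that depend on $|A|$ are studied in \cite{Ste85,HMT17}.

\begin{coro}
If dfas $F$ and $\hat F$ accept $L$ and $L^R$, then either $m^+(L)=\infty$ or
$m^+(L)<3\cdot(|F|+|\hat F|)!$.
\end{coro}

\begin{proof}
If the bound fails, then one of the automata has $\Pat1$, and $m^+(L)=\infty$
by Theorem~\ref{pattern} and Corollary~\ref{stern}.
\end{proof}

A monoid $M$ is \emph{$\mathcal J$-trivial} if $MsM=MtM$ implies $s=t$.

\begin{coro}[\cite{Sim75}]
Let $h$ be a morphism from $A^*$ to a finite $\mathcal J$-trivial monoid $M$,
and let $P\seq M$. Then $L=h^{-1}(P)$ is in $\Lo$.
\end{coro}

\begin{proof}
Take $M$ as the set of states, $1$ as the initial state and $P$ as the set of
accepting states. The transitions $s\mapsto s\,h(a)$ give a dfa for $L$, and
the transitions $s\mapsto h(a)\,s$ give one for $L^R$. In both automata the
states on a cycle generate the same ideal and are therefore equal. So if $v$
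loops at $s_0\cdot x$, then every letter of $v$ does, and $ya\sw v$ implies
$s_0\cdot xy=s_0\cdot xya$. This excludes $\Pat1$.
\end{proof}

We close by describing what has been saved.

For Theorem~\ref{criterion}, the proof in \cite{SW98} defines two families of
sets $L^+(m)$ and $L^-(m)$, shows them to be regular by a product automaton,
and uses the normal form for boolean hierarchies in both directions.
O.~Carton, D.~Perrin and J.-\'E.~Pin give two general arguments. The first
\cite[Section~5]{CPP18} alternates two closure operations and proves that the
resulting sequence is a best approximation of $L$. The second
\cite[Section~7]{CPP18} ranks each element of an ordered monoid by the longest
chain ending in it. When this is carried over to words, the sets of rank at
least $j$ must still be shown to lie in $\Lh$, for instance by Higman's theorem
\cite{Hig52}. The sets $\up{L},\up{L'},\dots$ in our proof are the same as in
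these constructions. However, we never have to describe the $j$-th set, compare
it with another approximation, or distinguish even from odd $k$.

For Theorem~\ref{pattern}, the proof in \cite{SW98} starts from an infinite
chain, assigns real numbers to the insertion positions and extracts a monotone
subsequence. It then selects further infinite subsequences inductively, subject
to five invariants. All of this is replaced by the one coloring in
Lemma~\ref{triangle}. Among the proofs of Simon's theorem, the closest in
outline is that in M.~Boja\'nczyk's book \cite[Theorem~2.21]{Boj20}. It also
passes through alternating chains, but uses infinite ones together with
Higman's theorem. The combinatorial proofs of O.~Kl\'{\i}ma \cite{Kli11} and of
O.~Kl\'{\i}ma and L.~Pol\'ak \cite{KP13} compare two words that have the same
short subwords. They give good bounds on the length of the subwords to be
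tested, which our argument does not. In return, we only compare a word with the
result of deleting one of its letters, and need no property of Simon's
congruence.

\begin{thebibliography}{BGKS18}

\bibitem[Alm91]{Alm91}
J.~Almeida. Implicit operations on finite $\mathcal J$-trivial semigroups and a
conjecture of I.~Simon. \emph{J. Pure Appl. Algebra} 69:205--218, 1991.

\bibitem[BGKS18]{BGKS18}
C.~Borlido, M.~Gehrke, A.~Krebs, and H.~Straubing. Difference hierarchies and
duality with an application to formal languages. arXiv:1812.01921, 2018.

\bibitem[Boj20]{Boj20}
M.~Boja\'nczyk. Languages recognised by finite semigroups, and their
generalisations to objects such as trees and graphs, with an emphasis on
definability in monadic second-order logic. arXiv:2008.11635, 2020.

\bibitem[CPP18]{CPP18}
O.~Carton, D.~Perrin, and J.-\'E.~Pin. A survey on difference hierarchies of
regular languages. \emph{Log. Methods Comput. Sci.} 14(1:24), 2018.

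\bibitem[GG55]{GG55}
R.~E.~Greenwood and A.~M.~Gleason. Combinatorial relations and chromatic
graphs. \emph{Canad. J. Math.} 7:1--7, 1955.

\bibitem[GSS08]{GSS08}
C.~Gla{\ss}er, H.~Schmitz, and V.~Selivanov. Efficient algorithms for
membership in boolean hierarchies of regular languages. In \emph{STACS 2008},
LIPIcs~1, pages 337--348, 2008.

\bibitem[Hau14]{Hau14}
F.~Hausdorff. \emph{Grundz\"uge der Mengenlehre}. Veit, Leipzig, 1914.

\bibitem[Hig52]{Hig52}
G.~Higman. Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc. (3)} 2:326--336, 1952.

\bibitem[Hig97]{Hig97}
P.~M.~Higgins. A proof of Simon's theorem on piecewise testable languages.
\emph{Theoret. Comput. Sci.} 178:257--264, 1997.

\bibitem[HMT17]{HMT17}
\v{S}.~Holub, T.~Masopust, and M.~Thomazo. On the height of towers of
subsequences and prefixes. arXiv:1705.02813, 2017.

\bibitem[Imm88]{Imm88}
N.~Immerman. Nondeterministic space is closed under complementation.
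\emph{SIAM J. Comput.} 17:935--938, 1988.

\bibitem[Kl\'{\i}11]{Kli11}
O.~Kl\'{\i}ma. Piecewise testable languages via combinatorics on words.
\emph{Discrete Math.} 311:2124--2127, 2011.

\bibitem[KP13]{KP13}
O.~Kl\'{\i}ma and L.~Pol\'ak. Alternative automata characterization of
piecewise testable languages. In \emph{DLT 2013}, LNCS 7907, pages 289--300,
2013.

\bibitem[Sim75]{Sim75}
I.~Simon. Piecewise testable events. In \emph{Automata Theory and Formal
Languages, 2nd GI Conference}, LNCS 33, pages 214--222, 1975.

\bibitem[ST88]{ST88}
H.~Straubing and D.~Th\'erien. Partially ordered finite monoids and a theorem
of I.~Simon. \emph{J. Algebra} 119:393--399, 1988.

\bibitem[Ste85]{Ste85}
J.~Stern. Characterizations of some classes of regular events.
\emph{Theoret. Comput. Sci.} 35:17--42, 1985.

\bibitem[SW98]{SW98}
H.~Schmitz and K.~W.~Wagner. The boolean hierarchy over level $1/2$ of the
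Straubing-Th\'erien hierarchy. arXiv:cs/9809118, 1998.

\bibitem[Sze88]{Sze88}
R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic
automata. \emph{Acta Inform.} 26:279--284, 1988.

\end{thebibliography}

\end{document}
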